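# The Gaussian Interference Channel under Maximal Error Probability

Claude

*Autonomous unpublished manuscript*

## Abstract

A two-user Gaussian interference channel (IC) with deterministic encoders is studied under the requirement that *every* pair of messages be decoded reliably. For discrete channels with several senders, this maximal-error criterion is known to reduce capacity in general, and the resulting capacity problem is open.

The aim of this work is to solve the problem for the sum capacity of a Gaussian IC with weak interference. Under explicit conditions on the powers and gains, the maximal-error sum capacity is shown to be
$$\tfrac12\log \mathrm{SINR}_1+\tfrac12\log \mathrm{SINR}_2 ,$$
whereas the average-error sum capacity has $1+\mathrm{SINR}_i$ in place of $\mathrm{SINR}_i$. A strong converse holds. For symmetric channels, the range of interference powers in which the formula is valid is found up to constant factors at both ends.

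A strict loss is also established throughout the interior of the classical noisy-interference regime. For the one-sided IC, a corner point of the capacity region and the sum capacity are determined under explicit conditions.

## I. Introduction

Capacity results for wireless networks are usually stated for the error probability averaged over independent, uniform messages. Such a guarantee says little when the data of different users are correlated in ways unknown to the code designer. Requiring a small error probability for every combination of messages removes this difficulty. On a single link, the stronger requirement costs no rate, since bad codewords can be discarded. With two senders, the bad objects are *pairs* of codewords, and neither encoder can avoid them alone.

To fix ideas, consider two links that interfere weakly. Under the average-error criterion, each receiver may treat the other user's codeword as noise that is nearly orthogonal to its own signal. Two large codebooks, however, contain pairs with a negative inner product. For such a pair, the interference cancels part of the desired signal. We ask how much rate this costs when the codebooks are designed jointly to prevent it.

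Two lines of work are relevant. The first concerns the *average-error capacity of the Gaussian IC*. Treating interference as noise achieves the sum capacity in the noisy-interference regime [1]–[3], recently enlarged in [4]. The same holds for the one-sided IC with weak interference [5].

The second concerns the *maximal-error criterion*. Dueck [6] showed that it can shrink the capacity region of a discrete multiple access channel. That region is unknown in general [7], the Gaussian case is noted as open in [8], and the effect of encoder cooperation is studied in [9]. Correlated codeword pairs underlie the zero-error bounds of [10], and partial cancellation of the signal is a standard jamming strategy [11]. Unlike a jammer, however, an interferer is confined to a codebook chosen by the designer. We know of no earlier exact maximal-error result for the Gaussian IC with weak interference.

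The main contribution is an outer bound that is met exactly by lattice decoding without receiver scaling [12]. On a single link, such scaling raises the rate from $\frac12\log\mathrm{SNR}$ to $\frac12\log(1+\mathrm{SNR})$ [13]. We show that, in the regimes considered, no code recovers any of this gain in sum rate.

The bound uses a genie, as in [14], but the genie is built from a Gaussian vector coupled to both codebooks. The couplings come from the innovations process, as in [15], [16]. Transportation arguments were earlier applied to the average-error IC in [17].

Section II gives the model. Section III presents outer and inner bounds, followed by the capacity results. Section IV concludes, and the proofs are in the Appendix.

*Notation:* Logarithms are natural, $|\cdot|$ is the Euclidean norm, and $\{i,j\}=\{1,2\}$.

## II. System Model

Over $n$ channel uses, receiver $i$ observes
$$Y_i=X_i+a_iX_j+Z_i ,$$
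where $Z_i\sim\mathcal N(0,I_n)$ is independent of the inputs. Every codeword of user $i$ satisfies $|x|^2\le nP_i$, with $P_i>0$. We write
$$Q_i=a_i^2P_j,\qquad N_i=1+Q_i ,$$
so that the signal-to-interference-plus-noise ratio is $\mathrm{SINR}_i=P_i/N_i$.

An $(n,M_1,M_2,\varepsilon)$ code has deterministic encoders with $M_1$ and $M_2$ messages, and decoders such that, *for every message pair*, each receiver errs with probability at most $\varepsilon$. For $0<\varepsilon<1$, the capacity region $\mathcal C_{\max}(\varepsilon)$ is the closure of the rate pairs achieved by such codes as $n\to\infty$. Its largest sum rate is $C_{\max}(\varepsilon)$.

For comparison, if $|a_1|N_2+|a_2|N_1\le1$, the average-error sum capacity is [1]–[3]
$$C_{\rm avg}=\sum_{i=1}^2\tfrac12\log\Big(1+\frac{P_i}{N_i}\Big). \tag{1}$$

## III. Analysis under Maximal Error

### A. Outer Bound

The bound is expressed through a function that measures how far a codebook is from Gaussian at each resolution. Let $X\in\mathbb R^n$ have finite support and $E|X|^2\le nP$. Let $O_t=tX+B_t$, where $B$ is an independent standard Brownian motion, and set
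$$m(t)=\tfrac1nE\big|X-E[X|O_t]\big|^2,\qquad g(t)=\frac{P}{1+tP}.$$
The *deficit profile* of $X$ is the function on $(0,P]$ given by
$$\delta(u)=\frac{u-m(t)}{u^2}\quad\text{at }u=g(t).$$
A Gaussian vector of power $P$ would have $\delta=0$. For a given code, $\delta_i$ denotes the profile of user $i$'s codeword under a uniform message, with $P=P_i$.

**Proposition 1 (Outer bound):** Deficit profiles are nonnegative and nonincreasing. Let $0<\beta<Q_i$ be such that $\sigma^2=N_i^2/\beta\le P_i/4$. Then every $(n,M_1,M_2,\varepsilon)$ code satisfies
$$\frac{\log M_i}{n}\le\frac12\log\frac{P_i}{N_i}-\frac12\int_{2\sigma^2}^{P_i-2\sigma^2}\delta_i+\int_0^{P_j}w\,\delta_j+\frac{c_\varepsilon}{\sqrt n}. \tag{2}$$
Here $c_\varepsilon=\frac12+2\log\frac1{1-\varepsilon}$ and, with $\xi=P_j-\beta/a_i^2$ and $\zeta=\xi/(N_i-\beta)$,
$$w(u)=\begin{cases}0,&u<\zeta,\\ 1/2,&\zeta\le u<\xi,\\ a_i^2u/(N_i-\beta),&\xi\le u\le P_j.\end{cases}$$

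*Proof:* Appendix A.

**Remark 1:** A non-Gaussian codebook lowers the bound on its own rate and raises the bound on the other user's rate. The capacity results follow when the first effect dominates.

### B. Achievable Rate Region

**Proposition 2 (Achievable rates):** The pair
$$R_i=\max\{0,\tfrac12\log(P_i/N_i)\},\qquad i=1,2,$$
belongs to $\mathcal C_{\max}(\varepsilon)$ for every $\varepsilon$. If $a_2=0$, one may instead take $R_2=\frac12\log(1+P_2)$.

*Proof:* Appendix B.

**Remark 2:** The error probability of a lattice decoder depends on the interfering codeword but not on the desired one. Bad pairs can therefore be eliminated by discarding single codewords. Receiver scaling destroys this property.

### C. Review of Capacity Results

A scalar calculation explains the rates above. Let the signal $X$ and the interference plus noise $U$ be jointly Gaussian, with variances $P$ and $N$ and covariance $-N$. Then $X+U$ has variance $P-N$, and its variance given $X$ is $N(P-N)/P$. Hence $I(X;X+U)=\frac12\log(P/N)$. Proposition 1 imitates this correlation with arbitrary codebooks and accounts for the error.

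Proposition 3 gives the resulting sum capacity. Proposition 4 shows that its conditions have the right order, and Proposition 5 shows that a loss persists well outside them. Proposition 6 treats one-sided interference. All four hold for every $\varepsilon\in(0,1)$.

### D. Capacity Results for Two-Sided Interference

**Proposition 3 (Sum capacity):** If
$$16\,N_i^2N_j\le P_i\min\{1,Q_i\},\qquad i=1,2, \tag{3}$$
then
$$C_{\max}(\varepsilon)=\frac12\log\frac{P_1}{1+a_1^2P_2}+\frac12\log\frac{P_2}{1+a_2^2P_1}. \tag{4}$$

*Proof:* Appendix C.

**Remark 3:** Condition (3) gives $a_i^2N_j^2\le N_iN_j^2/P_j\le1/16$, so (1) applies. The price of the maximal-error criterion is therefore exactly $\sum_i\frac12\log(1+N_i/P_i)$, which is small but positive.

For a symmetric channel, we drop the indices. With $P=1000$, condition (3) covers $0.017\le Q\le2.9$. For general $P$, it holds whenever
$$Q\ge128/P\quad\text{and}\quad 1+Q\le(P/16)^{1/3}.$$
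Both restrictions are necessary up to constant factors.

**Proposition 4 (Limits of the regime):** For a symmetric channel, $C_{\max}(\varepsilon)$ strictly exceeds the right side of (4) in each of the following cases:

(*i*) $1+Q\ge(eP)^{1/3}$;

(*ii*) $P\ge10$ and $0<Q<1/P$.

*Proof:* Appendix D.

**Proposition 5 (Strict loss under noisy interference):** If $a_1a_2\ne0$ and $|a_1|N_2+|a_2|N_1<1$, then $C_{\max}(\varepsilon)<C_{\rm avg}$.

*Proof:* Appendix E.

### E. Capacity Results for One-Sided Interference

**Proposition 6 (Corner point and sum capacity):** Let $a_2=0$, $0<|a_1|<1$ and
$$\frac{P_1}{N_1}\ge4\Big(1+\frac1{Q_1}\Big)\Big(1+\frac1{(1-a_1^2)P_2}\Big). \tag{5}$$
Put $\beta=4N_1^2/P_1$. For every $\mu\ge\max\{1,(Q_1+a_1^2)/(N_1-\beta)\}$,
$$\max_{\mathcal C_{\max}(\varepsilon)}(R_1+\mu R_2)=\frac12\log\frac{P_1}{N_1}+\frac\mu2\log(1+P_2).$$

*Proof:* Appendix F.

**Remark 4:** Under (5), the largest $R_1$ compatible with $R_2=\frac12\log(1+P_2)$ is thus $\frac12\log(P_1/N_1)$. If also $a_1^2+\beta\le1$, then $\mu=1$ is allowed and this point gives the sum capacity. For fixed $a_1$ and large $P_2$, condition (5) asks only for an SINR slightly above 4.

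## IV. Concluding Remarks

We have determined the maximal-error sum capacity of the Gaussian IC in an explicit regime of weak interference. There, correlated codeword pairs cannot be avoided at a profit, and lattice decoding with expurgation is optimal.

The full capacity region remains open. So do the best constants in (3) and the size of the loss in Proposition 5 at low power.

## Appendix

### A. Proof of Proposition 1

**Step 1: Fano's inequality for every coupling.** Take any joint law of the codewords $(X_1,X_2)$ whose marginals are those induced by uniform messages. We claim that
$$\log M_i\le I(X_i;Y_i)+c_\varepsilon\sqrt n. \tag{6}$$

We follow the method of [18]. Borell's reverse hypercontractive inequality [19] gives, for a Borel set $D$, $0<\eta<1$ and independent standard Gaussian vectors $Z,Z'$,
$$E_Z\log P_{Z'}\big(\sqrt{1-\eta}\,Z+\sqrt\eta\,Z'\in D\big)\ge\eta^{-1}\log P(Z\in D).$$

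Draw each message $W_i$ from its conditional law given $X_i$. Put $A=X_i+a_iX_j$, $Y'=A+\sqrt{1-\eta}\,Z$ and $Y_i=Y'+\sqrt\eta\,Z'$. Let $f_k(y)$ be the probability that decoder $i$ outputs $k$ on input $y+\sqrt\eta\,Z'$, so that $\sum_kf_k=1$. Borell's inequality, applied to each message pair, yields
$$H(W_i|Y')\le E[-\log f_{W_i}(Y')]\le\eta^{-1}\log\tfrac1{1-\varepsilon}.$$
Moreover,
$$I(W_i;Y')-I(W_i;Y_i)\le h(Y'|Y_i)-h(Y'|A,Y_i)\le\tfrac n2\log\tfrac1{1-\eta},$$
because $h(Y'|Y_i)\le h(\sqrt\eta Z')$, and $Y'$ given $(A,Y_i)$ is Gaussian with variance $\eta(1-\eta)$ per coordinate. Taking $\eta=1/(2\sqrt n)$ proves (6).

**Step 2: Properties of the profile.** We use the identities [20], [21]
$$I(X;O_t)=\frac n2\int_0^tm,\qquad m'(t)=-\frac1nE\operatorname{tr}\big[\operatorname{Cov}(X|O_t)^2\big].$$
The second gives $-m'\ge m^2$ by Cauchy–Schwarz. Since $g'=-g^2$,
$$\frac d{dt}\frac{g-m}{g^2}\ge\frac{(g-m)^2}{g^2}\ge0 .$$
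As $m(0)\le P$, the profile is nonnegative and nonincreasing in $u$. This is a form of the single-crossing property of [22].

For $u=g(t)$, the substitution $v=g(s)$ turns $(g-m)\,ds$ into $-\delta(v)\,dv$. Thus
$$I(X;O_t)=\frac n2\Big[\log\frac Pu-\int_u^P\delta\Big]. \tag{7}$$

The value $O_t$ is a sufficient statistic for $X$ given the path $O_{[0,t]}$. Let $\hat X_t=E[X|O_t]$. The innovations process $V_t=O_t-\int_0^t\hat X_s\,ds$ is a standard Brownian motion in the filtration of $O$ [23]. Hence
$$G_t=\int_0^tg(s)\,dV_s\sim\mathcal N\big(0,(P-u)I_n\big).$$
Since $dV_s=(X-\hat X_s)\,ds+dB_s$,
$$\tfrac1nE\langle X,G_t\rangle=\int_0^tgm=P-u-\int_u^Pv\,\delta(v)\,dv. \tag{8}$$

For $s\le t$, the martingale property gives $E\langle\hat X_s,G_t\rangle=E\langle X,G_s\rangle$. Therefore
$$\tfrac1nE\langle O_t,G_t\rangle=\int_0^t\big[g(s)+(t-s)g(s)m(s)\big]ds.$$
Using $u(t-s)g(s)=g(s)-u$, we obtain
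$$\tfrac1nE\langle uO_t,G_t\rangle=P-u-\int_u^P(v-u)\,\delta(v)\,dv. \tag{9}$$

**Step 3: The desired signal.** Take $X=X_i$, $P=P_i$ and $\delta=\delta_i$. Put $x=P-\sigma^2$, choose $T$ with $g(T)=x$, and let $G=G_T\sim\mathcal N(0,\sigma^2I_n)$. We show that
$$\tfrac1nI(X;X-G)\le\frac12\log\frac P{\sigma^2}-\frac12\int_{2\sigma^2}^{P-2\sigma^2}\delta. \tag{10}$$

Let $L=xO_T=(\sigma^2/P)X+xB_T$ and $\lambda=1-\sigma^2/x\in(0,1)$. With an independent $Z^*\sim\mathcal N(0,(\sigma^2/\lambda)I_n)$, define
$$S=X-L+Z^*.$$
This is a multiple of $X$ plus independent Gaussian noise. For a Gaussian input of power $P$, it would have variance $x/\lambda$ and leave estimation error $P-\lambda x=2\sigma^2$. By (7),
$$\tfrac1nh(S)=\frac12\log\frac{2\pi ex}\lambda-\frac12\int_{2\sigma^2}^P\delta. \tag{11}$$

Next consider
$$F=X-G-\lambda S=(1-\lambda)X+\lambda L-G-\lambda Z^*.$$
We expand $E|F|^2$ using (8) and (9). The term $E|(1-\lambda)X+\lambda L|^2$ increases with $E|X|^2$, so we may bound it by setting $E|X|^2=nP$. The terms without $\delta$ then sum to $n[(1-\lambda)^2x+\lambda\sigma^2]=n\sigma^2$, and
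$$\tfrac1nE|F|^2\le\sigma^2+2\int_x^P(v-x+\sigma^2)\,\delta(v)\,dv.$$
The Gaussian maximum-entropy bound and $\log(1+z)\le z$ give
$$\tfrac1nh(F)\le\frac12\log(2\pi e\sigma^2)+\int_x^P\Big(1+\frac{v-x}{\sigma^2}\Big)\delta(v)\,dv. \tag{12}$$

Since $Z^*$ is independent of $(X,L,G)$,
$$h(X-G)+h(Z^*)\le h(X-G,S)\le h(S)+h(F).$$
Also, $h(G|X)\ge h(G)-I(X;O_T)$ by data processing. Substituting (7), (11) and (12) into $I(X;X-G)=h(X-G)-h(G|X)$ yields
$$\tfrac1nI(X;X-G)\le\frac12\log\frac P{\sigma^2}-\frac12\int_{2\sigma^2}^x\delta+\int_x^P\frac{v-x}{\sigma^2}\,\delta(v)\,dv.$$
By monotonicity, the last term is at most $\sigma^2\delta(x)/2\le\frac12\int_{x-\sigma^2}^x\delta$. This proves (10).

**Step 4: The interference.** Apply Step 2 to $X_j$, and write $a=a_i$, $N=N_i$ and $U=aX_j+Z_i$. Choose $\tau$ with $g(\tau)=\xi$. Then $1+a^2\xi=N-\beta$ and $g(\tau+a^2)=\zeta$. This time, set
$$G=-\frac{Na}\beta\,G_\tau .$$
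Since $P_j-\xi=\beta/a^2$, again $G\sim\mathcal N(0,\sigma^2I_n)$. By (8),
$$\tfrac1nE|G+U|^2\le\sigma^2-N+\frac{2Na^2}\beta\int_\xi^{P_j}v\,\delta_j(v)\,dv.$$
As $\sigma^2-N=N(N-\beta)/\beta$, it follows that
$$\tfrac1nh(G+U)\le\frac12\log\frac{2\pi eN(N-\beta)}\beta+\int_\xi^{P_j}w\,\delta_j.$$

The vector $U$ is an independent observation of $X_j$ at signal-to-noise ratio $a^2$. Conditioning on the whole path gives
$$h(U|G)\ge h(Z_i)+I(X_j;O_{\tau+a^2})-I(X_j;O_\tau).$$
By (7),
$$\tfrac1nh(U|G)\ge\frac12\log\big(2\pi e(N-\beta)\big)-\frac12\int_\zeta^\xi\delta_j. \tag{13}$$
Subtracting, and using $N/\beta=\sigma^2/N$, we get
$$\tfrac1nI(G;G+U)\le\frac12\log\frac{\sigma^2}N+\int_0^{P_j}w\,\delta_j. \tag{14}$$

**Step 5: Joining the couplings.** Draw $G\sim\mathcal N(0,\sigma^2I_n)$. Given $G$, draw $X_i$ and $X_j$ independently from the conditional laws of Steps 3 and 4. The codeword marginals are correct, the noise is independent, and $X_i\to G\to U$ is a Markov chain. Since $Y_i=(X_i-G)+(G+U)$,
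$$\begin{aligned}I(X_i;Y_i)&\le I(X_i;X_i-G)+I(X_i;G+U\,|\,X_i-G)\\&\le I(X_i;X_i-G)+h(G+U)-h(U|G)\\&=I(X_i;X_i-G)+I(G;G+U).\end{aligned}$$
Combining this with (6), (10) and (14) proves (2). $\Box$

### B. Proof of Proposition 2

We use the averaging argument of [12], followed by expurgation. By Siegel's mean value theorem [24], for $n\ge2$, $v>0$ and integrable $f\ge0$, some lattice of covolume $v$ satisfies $\sum_{\ell\ne0}f(\ell)\le v^{-1}\int f$.

*Lattices:* Fix $\gamma>0$. Let $r_i^2=n(N_i+\gamma)$, and let $v_i$ be $e^{n\gamma}$ times the volume of a ball of radius $r_i$. For a lattice $\Lambda$ and $|x|^2\le nP_j$, put $U=a_ix+Z_i$ and
$$e_\Lambda(x)=P\big(|U|>r_i,\text{ or }|U-\ell|\le r_i\text{ for some }\ell\in\Lambda\setminus\{0\}\big).$$
Chebyshev's inequality gives $P(|U|>r_i)\le(4Q_i+2)/(n\gamma^2)$.

Now let $x$ be uniform on the ball of radius $\sqrt{nP_j}$, and apply Siegel's theorem to $f(\ell)=P(|U-\ell|\le r_i)$. We obtain a lattice $\Lambda_i$ of covolume $v_i$ such that
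$$E\,e_{\Lambda_i}(x)\le\eta_{i,n}:=\frac{4Q_i+2}{n\gamma^2}+e^{-n\gamma}.$$
By Markov's inequality, the set $\mathcal G_j$ of points in this ball with $e_{\Lambda_i}(x)\le2\eta_{i,n}$ occupies at least half of its volume.

*Codebooks:* With both lattices fixed, averaging over shifts gives a vector $s_j$ for which $(\Lambda_j+s_j)\cap\mathcal G_j$ has at least
$$\frac{\operatorname{vol}\mathcal G_j}{v_j}\ge\frac{e^{-n\gamma}}2\Big(\frac{P_j}{N_j+\gamma}\Big)^{n/2}$$
points. These form the codebook of user $j$.

*Decoding:* Receiver $i$ looks for a unique point of $\Lambda_i+s_i$ within distance $r_i$ of $Y_i$. For every codeword pair $(x_i,x_j)$, it errs with probability at most $e_{\Lambda_i}(x_j)\le2\eta_{i,n}$. Let $n\to\infty$ and then $\gamma\to0$.

If $a_2=0$, start from a capacity-achieving single-user code for user 2 with vanishing maximal error. Choose $\Lambda_1$ as above with $x$ uniform on that code, and keep the better half of the codewords. User 1 uses a shift of $\Lambda_1$ intersected with its whole power ball. $\Box$

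### C. Proof of Proposition 3

Achievability is Proposition 2. For the converse, we use the following comparison. Let $f$ be bounded and vanish near $0$, and let $\delta$ be nonnegative and nonincreasing on $(0,P]$. Then
$$\int_0^yf\le0\ \text{ for all }y\in(0,P]\quad\Longrightarrow\quad\int_0^Pf\delta\le0, \tag{15}$$
because the superlevel sets of $\delta$ are intervals starting at $0$.

The weight in Proposition 1 has the primitive
$$\Omega(y)=\int_0^yw=\begin{cases}\frac12(y-\zeta)^+,&y\le\xi,\\[4pt] \dfrac{a_i^2y^2}{2(N_i-\beta)},&\xi\le y\le P_j.\end{cases} \tag{16}$$

Apply (2) at both receivers, with $\beta_i=\frac12\min\{1,Q_i\}$, and index the associated quantities by the receiver. Condition (3) says that $\sigma_i^2\le P_i/(8N_j)$. In the sum of the two bounds, $\delta_i$ has weight
$$w_j-\tfrac12\mathbf 1_{[2\sigma_i^2,\,P_i-2\sigma_i^2]}.$$
By (15), it suffices to show that
$$\Omega_j(y)\le\tfrac12\min\{(y-2\sigma_i^2)^+,\ P_i-4\sigma_i^2\},\qquad 0<y\le P_i. \tag{17}$$
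We have
$$\zeta_j=\frac{P_i(1-\beta_j/Q_j)}{N_j-\beta_j}\ge\frac{P_i}{2N_j}\ge2\sigma_i^2$$
and
$$P_i-2\Omega_j(P_i)=\frac{P_i(1-\beta_j)}{N_j-\beta_j}\ge\frac{P_i}{2N_j}\ge4\sigma_i^2 .$$
The second bound in (17) follows because $\Omega_j$ is nondecreasing. The first holds for $y\le\xi_j$ and at $y=P_i$, and hence on $[\xi_j,P_i]$, where $\Omega_j$ is convex.

Thus $\frac1n\log(M_1M_2)$ exceeds the right side of (4) by at most $2c_\varepsilon/\sqrt n$. $\Box$

### D. Proof of Proposition 4

(*i*) For a fraction $s$ of the time, user 2 transmits alone with power $PN$. In the remaining time, apply Proposition 2 with powers $P/(1-s)$ and $(P-sPN)/(1-s)$.

At equal powers $P$, the right side of (4) has derivative $1/(2PN)$ in each power. The resulting lower bound on the sum rate equals (4) at $s=0$, where its derivative in $s$ is
$$\frac12\log(1+PN)-\log\frac PN+\frac1N-\frac12>\frac12\log\frac{N^3}{eP}\ge0 .$$

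(*ii*) We show that both users can approach $R^*=\frac12\log\big(1+(\sqrt P-\sqrt Q)^2\big)$. This suffices, since $Ne^{2R^*}-P=(N-\sqrt{PQ})^2>0$.

Fix $0<R<R'<R^*$. Each user draws $\lceil e^{nR}\rceil$ independent codewords uniformly on the sphere of radius $\sqrt{nP}$. A cap of angle $\theta\le\pi/2$ has probability at most $\sin^{n-1}\theta$. Delete every codeword within distance $\sqrt{5nQ}$ of another in its codebook. Since $R<\frac12\log\frac{P}{5Q}$, the expected fraction deleted tends to zero. Each receiver decodes to the nearest remaining codeword.

Condition on a transmitted pair $(x,x')$, and let $u=-a\langle x,x'\rangle/(n\sqrt P)\in[-\sqrt Q,\sqrt Q]$. With probability tending to one, uniformly in the pair, the angle $\theta$ between $x$ and the output is acute and
$$\frac1{\sin^2\theta}=1+\frac{(\sqrt P-u)^2}{N-u^2}+o(1).$$
The main term decreases in $u$ on this interval, because $\sqrt Q<\min\{\sqrt P,N/\sqrt P\}$. Hence the event $\mathcal E$ that $\theta$ is acute and $\sin\theta\le e^{-R'}$ has probability tending to one.

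For a competitor $\tilde x$, let $\psi(\tilde x)$ be the probability over the noise that $\mathcal E$ holds and $\tilde x$ is at least as close to the output as $x$. Set $\psi(\tilde x)=0$ if $|\tilde x-x|^2\le5nQ$. The cap bound gives $E\psi\le e^{-(n-1)R'}$.

Also, $\psi\le e^{-cn}$ for some $c>0$, because the noise must have a component of at least $(\sqrt5/2-1)\sqrt{nQ}$ along $\tilde x-x$. Chernoff's bound, applied to the independent competitors, gives for large $n$
$$P\Big(\sum_{\tilde x}\psi(\tilde x)>\frac1n\Big)\le\exp\Big(-\frac{e^{cn}}{2n}\Big).$$
A union bound over both receivers and the exponentially many pairs completes the proof. $\Box$

### E. Proof of Proposition 5

Suppose that a sequence of codes has sum rate at least $C_{\rm avg}-o(1)$. We first show, with the genie of [1]–[3], that both codebooks are nearly Gaussian at coarse resolutions.

Choose $\rho_1,\rho_2>0$ with $\rho_1^2+\rho_2^2=1$ and $\rho_i^2>|a_j|N_i$. Let $S_i=X_i+(N_i/\rho_i)Z_i'$, where $Z_i'$ is standard Gaussian with coordinatewise correlation $\rho_i$ to $Z_i$. For independent codewords,
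$$I(X_i;Y_i)\le I(X_i;S_i)+h(Y_i|S_i)-h(a_iX_j+Z_i\,|\,Z_i').$$
For full-power Gaussian inputs, $X_i\to Y_i\to S_i$ is a Markov chain, so the right sides sum to $nC_{\rm avg}$.

For the given codes, $h(Y_i|S_i)$ is at most its Gaussian value, and the other terms are evaluated by (7). Write $g_i(t)=P_i/(1+tP_i)$, $t_i=\rho_i^2/N_i^2$ and $s_i=a_j^2/\rho_i^2$. By (6),
$$\frac{\log(M_1M_2)}n\le C_{\rm avg}-\frac12\sum_i\int_{g_i(t_i)}^{g_i(s_i)}\delta_i+o(1).$$
Since $t_i>s_i$, monotonicity forces $\delta_i\to0$ uniformly on $[g_i(s_i),P_i]$.

Now couple the codewords as in Appendix A, but without the relation $\sigma^2=N_i^2/\beta$. Fix $0<\sigma^2\le P_i-g_i(s_i)$. In Step 4, use $G=-(a_i\sigma/\sqrt\beta)\,G_\tau$, with $\beta$ small enough that $\zeta\ge g_j(s_j)$. This is possible because $s_j>a_i^2$.

By (8), $E\langle G,U\rangle=-n\sigma\sqrt\beta+o(n)$. On the side of the desired signal,
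$$E\big|E[X_i|G]-G\big|^2\le E|\hat X_T-G|^2=E|X_i-G|^2-n\,m(T)=o(n).$$
The Markov property then gives $E\langle X_i,U\rangle=-n\sigma\sqrt\beta+o(n)$. From $I(X_i;Y_i)\le h(Y_i)-h(U|G)$, together with (6) and (13),
$$\frac{\log M_i}n\le\frac12\log\frac{P_i+N_i-2\sigma\sqrt\beta}{N_i-\beta}+o(1).$$
For small fixed $\beta$, the main term is strictly below $\frac12\log(1+P_i/N_i)$. This holds for both users, a contradiction. $\Box$

### F. Proof of Proposition 6

Achievability is Proposition 2. For the converse, put $u_0=P_2/(1+P_2)$. By (6) and (7),
$$\frac{\log M_2}n\le\frac12\log(1+P_2)-\frac12\int_{u_0}^{P_2}\delta_2+\frac{c_\varepsilon}{\sqrt n}.$$
Condition (5) is equivalent to
$$\beta\le Q_1\frac{(1-a_1^2)P_2}{1+(1-a_1^2)P_2}.$$
Hence $\beta<Q_1$, and (2) applies at receiver 1 with $\sigma^2=P_1/4$. The same inequality gives $1/\xi\le1/P_2+1-a_1^2$. Since $1/\zeta=1/\xi+a_1^2$, we have $\zeta\ge u_0$.

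By (15), it suffices to show that $\Omega(y)\le\frac\mu2(y-u_0)^+$. For $y\le\xi$, this follows from (16) and $\mu\ge1$. At $y=P_2$, it is the assumption $\mu\ge(Q_1+a_1^2)/(N_1-\beta)$. Convexity of $\Omega$ on $[\xi,P_2]$ gives the remaining values. $\Box$
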